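\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\unk}{\mathord{?}}

\title{\Large\bf Influence of boundary conditions in the stochastic 8-vertex model with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 8-vertex model with uniformly positive stochastic weights, which may break arrow reversal, vary from vertex to vertex and be random. We prove that the model forgets its boundary condition as soon as the law of the weights is invariant under one non-zero translation. The same proof shows that every nearest-neighbour spin system on $\ZZ$ with spin-flip symmetry and uniformly positive, bounded rates is ergodic. No monotonicity, periodicity or explicit invariant measure is needed.

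The translation cannot be dispensed with: we construct weights for which one boundary arrow, at any distance, decides an arrow at the origin with probability $0.99$. For constant weights, which extend the condition $a+c=b+d$ to arbitrary fields, the edge correlation function and the influence of the boundary decay exponentially.
\end{abstract}

\section{Introduction}

\subsection*{Vertex models}
We use the diagonal square lattice of~\cite{Casse}. Its edges are indexed by $(i,t)\in\ZZ^2$, and $e(i,t)\in\{+1,-1\}$ records whether the arrow points up or down. Its vertices are the pairs $(x,t)$ with $x+t$ even. The vertex $(x,t)$ has the \emph{input pair} $(e(x,t),e(x+1,t))$ and the \emph{output pair} $(e(x,t+1),e(x+1,t+1))$. The 8-vertex rule says that the output pair is equal or opposite to the input pair. The eight weights are
\[
\begin{array}{llll}
w_1: +-\to-+,& w_3: ++\to++,& w_5: +-\to+-,& w_7: ++\to--,\\
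w_2: -+\to+-,& w_4: --\to--,& w_6: -+\to-+,& w_8: --\to++.
\end{array}
\]
The weights are \emph{stochastic} if the two outputs of each input have total weight $1$. They are then described by the probability $f_{x,t}(u,v)$ that the vertex $(x,t)$ reverses the input $(u,v)$. We always assume that, for some $\ep>0$,
\begin{equation}\label{eq:pos}
\ep\le f_{x,t}(u,v)\le 1-\ep\qquad\text{for all }x,t,u,v .
\end{equation}
A \emph{boundary condition} is a choice of the arrows on one line $s$. The later lines form a Markov chain.

It is convenient to put spins $\sigma_t(x)=\pm1$ on the faces, with $e(i,t)=\sigma_t(i-1)\sigma_t(i)$. Reversing the pair $(x,x+1)$ means flipping the spin at $x$. The resulting chain is the general triangular probabilistic cellular automaton (PCA) with two colours that commutes with the exchange of colours. We write $P_{s,t}g(\sigma)=E[g(\sigma_t)\mid\sigma_s=\sigma]$ and $\osc g=\sup g-\inf g$. A function is \emph{local} if it depends on finitely many spins.

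Casse~\cite{Casse}, extending the 6-vertex computation of~\cite{KDN}, treated constant zero-field weights with $a+c=b+d$. This is the case $f(u,-u)=p$, $f(u,u)=1-r$. He computed the edge correlation function and bounded the influence of the boundary. Ergodicity for these weights is proved in~\cite{Casse,CM}. The stochastic 8-vertex model with constant weights is also studied in~\cite{FNS}.

\subsection*{Influence of boundary conditions}
Our main result requires a single symmetry of the weights.

\begin{theorem}\label{thm:main}
Let $(f_{x,t})$ be deterministic or random weights satisfying~\eqref{eq:pos}. Suppose that their law is invariant under one non-zero translation of the lattice. Then, for almost every realization of the weights, every $t$ and every local function $g$,
\[
\osc(P_{s,t}\,g)\longrightarrow0\qquad\text{as }s\to-\infty .
\]
\end{theorem}

The theorem covers weights that depend arbitrarily on the column $x$, or on the line $t$, or on one diagonal coordinate. It also covers periodic, quasi-periodic and stationary random weights. In general no invariant law is known explicitly for these models. Since $|\mathrm{Cov}(e(j,s),e(i,t))|\le\osc\big(P_{s,t}\,e(i,\cdot)\big)$, edge correlations vanish as $s\to-\infty$, uniformly in $j$ and in the law of the boundary condition. By spin-flip symmetry, the faces have no spontaneous magnetization.

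The same proof works in continuous time.

\begin{theorem}\label{thm:ips}
Consider a spin system on $\{\pm1\}^{\ZZ}$ in which the spin at $x$ flips at rate $c_x(\sigma(x-1),\sigma(x),\sigma(x+1))$. Suppose that $0<\inf c\le\sup c<\infty$ and that each $c_x$ is an even function of its three arguments taken together. Then the system has a unique invariant law, and it converges to this law from every initial configuration.
\end{theorem}

These are cases of the \emph{positive rates problem}, which asks when a noisy one-dimensional system must be ergodic. G\'acs~\cite{Gacs} gave a homogeneous counterexample with a very large alphabet. For two states and nearest neighbours, Liggett~\cite{Liggett} showed that attractive systems have at most two extremal invariant laws. Gray~\cite{Gray} proved uniqueness for periodic rates that are attractive or repulsive. Without monotonicity, the problem is open even for one-sided interactions; see~\cite{GM} for recent progress.

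Theorem~\ref{thm:ips} settles the whole spin-flip symmetric class. When the rates do not depend on $x$, an Ising measure is invariant~\cite{GL}, so entropy methods are available. Those methods need an invariant law with known mixing properties, and our proof uses none.

Our second main result shows that Theorem~\ref{thm:main} fails without the translation.

\begin{theorem}\label{thm:counter}
For every small enough $\ep>0$ there are weights $f_{x,t}(u,v)\in\{\ep,1-\ep\}$ with the following property. For every $s<0$, two boundary conditions on line $s$ that differ by a single arrow give the event $\{e(1,0)=+1\}$ probabilities at least $0.99$ and at most $0.01$, respectively. The associated spin dynamics is attractive.
\end{theorem}

Cirel'son~\cite{Cirelson} built a reliable one-dimensional memory with three states and rules varying in space and time. Theorem~\ref{thm:counter} needs only two states and symmetric, attractive, nearest-neighbour rules. Like his construction, ours rests on von Neumann's repeated majority votes~\cite{vN}. The additional difficulty is that signals are not allowed to cross.

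\subsection*{Edge correlation function for constant weights}
Constant positive weights $w_1,\dots,w_8$ are stochastic, up to normalization and boundary factors, when
\begin{equation}\label{eq:variety}
w_1+w_2+\sqrt{(w_1-w_2)^2+4w_5w_6}=w_3+w_4+\sqrt{(w_3-w_4)^2+4w_7w_8}
\end{equation}
(see Section~\ref{sec:const}). In zero field this reads $a+c=b+d$.

For constant $f$, define $\alpha,\beta>0$ by
\begin{equation}\label{eq:ab}
\alpha\beta=\frac{f(+,+)}{f(-,-)},\qquad \frac\alpha\beta=\frac{1-f(+,-)}{1-f(-,+)} .
\end{equation}
Let $\nu_t$ be the flip-symmetric law on spins under which the edges are independent, and the odds of $-1$ against $+1$ on edge $i$ are $\alpha$ if $i+t$ is even and $\beta$ otherwise.

\begin{theorem}\label{thm:const}
Let $f$ be constant. The dynamics maps $\nu_t$ to $\nu_{t+1}$. There are $K,\kappa>0$ such that, for every initial configuration on line $0$ and every interval $J$, the law of $\sigma_t|_J$ is within $K\sqrt{|J|}\,e^{-\kappa t}$ of $\nu_t|_J$ in total variation. Under $\nu_0$, the correlation of $e(0,0)$ and $e(i,t)$ is zero for $|i|>t$, and is $O(e^{-\kappa t})$ uniformly in $i$.
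\end{theorem}

This last theorem is an application of known entropy tools. It follows the strategy of Marcovici and Taati~\cite{MT} for Bernoulli invariant laws, and uses an inequality of Caputo and Parisi~\cite{CP}.

\subsection*{Content}
In Section~\ref{sec:unknown} we follow the edges that may still depend on the boundary, and show that at most one of them survives on each line. In Section~\ref{sec:last} we trace spins back to the last collision of such edges, and prove Theorems~\ref{thm:main} and~\ref{thm:ips}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter} and Theorem~\ref{thm:const} in Section~\ref{sec:const}. Section~\ref{sec:concl} lists what remains open.

\section{The system of unknown edges}\label{sec:unknown}

\subsection{A common construction}
In Sections~\ref{sec:unknown} and~\ref{sec:last} time is real, and we treat two update schedules together. An update at the site $x$ acts on the edges $x$ and $x+1$.
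\begin{itemize}
\item \emph{Parallel schedule.} The vertex $(x,t)$ is an update at site $x$ at time $t/2+1/4$. Line $t$ is thus seen at time $t/2$. Simultaneous updates act on disjoint pairs of edges.
\item \emph{Poisson schedule.} Each site is updated at rate $1$, and flips with probability $c_x/(2\sup c)$. This is the system of Theorem~\ref{thm:ips}, up to a linear time change. Since $c_x$ is even, the flip probability is a function $f_x(u,v)$ of the two edges, and~\eqref{eq:pos} holds.
\end{itemize}
In both cases, a given site is updated exactly once in $(s,s+1]$ with probability at least $1/e$, independently over sites and over disjoint intervals. Almost surely, the state of an edge depends on only finitely many updates in any bounded time interval.

After doubling and possibly reversing the translation, the joint law of the schedule and the weights is invariant under $(x,s)\mapsto(x+a,s+b)$, for some integers $a$ and $b\ge0$, not both zero. In the Poisson case we take $(a,b)=(0,1)$.

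Put $\delta=\ep/2$. Give each update three independent marks: a uniform sign $B$, a uniform variable $U\in[0,1]$, and a type $\mathsf L$, $\mathsf R$ or $\mathsf O$, with probabilities $\delta,\delta,1-2\delta$. Set
\[
\tilde f=\frac{f-\delta}{1-2\delta}\in[\delta,1-\delta].
\]
The update applies to its two edges the map
\[
\phi(u,v)=\begin{cases}
(uvB,\,B)&\text{for type }\mathsf L,\\
(B,\,uvB)&\text{for type }\mathsf R,\\
(-u,-v)&\text{for type }\mathsf O\text{ and }U<\tilde f(u,v),\\
(u,v)&\text{otherwise.}
\end{cases}
\]
This map preserves the product $uv$, and reverses the pair with probability $\delta+(1-2\delta)\tilde f=f$. It therefore realizes the model.

We extend the updates to the alphabet $\{+,-,\unk\}$, where $\unk$ means \emph{unknown}. This is an envelope process in the sense of~\cite{BMM}.
\begin{enumerate}
\item If both inputs are known, apply $\phi$.
\item If exactly one input is unknown, its two possible values give outputs with opposite products. These outputs differ in exactly one coordinate. Declare that coordinate unknown, and give the other its common value.
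\item If both inputs are unknown, the output is $(\unk,B)$ for type $\mathsf L$ and $(B,\unk)$ for type $\mathsf R$. We call this a \emph{merger}. For type $\mathsf O$ the output is $(\unk,\unk)$, and we call this a \emph{collision}.
\end{enumerate}
The second rule extends to arbitrary weights the observation of~\cite[Section 3.1]{Casse} that an edge influences a single edge of the next line. We will use two properties of these rules:
\begin{itemize}
\item an update preserves the number of unknown edges in its pair, except for a merger, which lowers it by one;
\item type $\mathsf L$ makes the right output known, and type $\mathsf R$ makes the left output known.
\end{itemize}

Write $\eta\preceq\eta'$ if $\eta'(i)\in\{\eta(i),\unk\}$ for all $i$. Each update preserves this order. Indeed, a collision outputs the largest element, and every other output is the least upper bound of $\phi$ over all completions of the input.

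Let $\eta^m$ be the process started at the integer time $m$ with all edges unknown. It decreases as $m\to-\infty$, so each of its values is eventually constant. The limit $\eta$ obeys the same update rules, and its joint law with the updates is invariant under the translation $(a,b)$. Moreover, $\eta_s$ is independent of the update times and marks after time $s$.

\subsection{At most one unknown edge survives}
In this subsection, probabilities include the randomness of the weights.

\begin{proposition}\label{prop:one}
For every $s$, almost surely, $\eta_s$ has at most one unknown edge.
\end{proposition}

Let $N_s(I)$ be the number of unknown edges of $\eta_s$ in an interval $I$, and put $p_s(i)=P(\eta_s(i)=\unk)$. For a set $S$ of space-time points, let $M(S)$ be the expected number of mergers of $\eta$ in $S$. We first show that two unknown edges can be forced to merge.

\begin{lemma}\label{lem:merge}
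Let $I=[i,j]$ contain $\ell\ge2$ edges. Then, for every $s$,
\[
(\delta/e)^{3\ell}\,P(N_s(I)\ge2)\le M\big([i,j-1]\times(s,s+\ell]\big).
\]
\end{lemma}

\begin{proof}
Consider the following event. For each $k=0,\dots,\ell-2$, the three sites $i-1$, $j-k-1$ and $j-k$ are each updated exactly once in $(s+k,s+k+1]$, with types $\mathsf R$, $\mathsf L$ and $\mathsf L$ respectively. This event is independent of $\eta_s$ and has probability at least $(\delta/e)^{3\ell}$.

Suppose that it occurs, that $N_s(I)\ge2$, and that there is no merger in $[i,j-1]\times(s,s+\ell]$. We claim that $[i,j-k]$ contains at least two unknown edges at time $s+k$, for every $k\le\ell-1$.

Assume this for some $k\le\ell-2$. During the next unit of time, the updates at $i-1$ and $j-k$ cannot remove an unknown edge from $[i,j-k]$, because of their types. Interior updates preserve the count. Just after the update at $j-k-1$, the edge $j-k$ is known, so $[i,j-k-1]$ contains two unknown edges. This remains true until time $s+k+1$, since the site $j-k-1$ is not updated again. The claim follows.

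For $k=\ell-1$ the claim is absurd. Hence a merger must occur.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
The count $N_s([i,j])$ drops by one at each merger at a site of $[i,j-1]$. It can increase only by one at a time, at an update at $i-1$ or $j$, and only if the outer edge $i-1$ or $j+1$ is unknown. We will also use the bound
\begin{equation}\label{eq:count}
EN_s(I)\le1+|I|\,P(N_s(I)\ge2).
\end{equation}

\emph{Case $b>0$.} We use a flux argument of the kind introduced in~\cite{Liggett}. Put
\[
\Phi(i)=\sum_{|k-i|\le|a|+1}\Big(p_b(k)+4\int_0^bp_s(k)\,ds\Big).
\]
The expected number of updates at a given site in $(0,b]$ that find a given edge $k$ unknown is at most $4\int_0^bp_s(k)\,ds$. In the Poisson case it equals the integral. In the parallel case, the configuration is constant during the quarter unit of time before each update.

By invariance, $EN_0(I)=EN_b(I+a)$. The edges of $(I+a)\setminus I$ lie within distance $|a|$ of an end of $I$. Balancing gains and losses for $I=[i,j]$ therefore gives
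\begin{equation}\label{eq:flux}
M\big([i,j-1]\times(0,b]\big)\le\Phi(i)+\Phi(j).
\end{equation}
Since $\Phi$ is bounded, $M(\ZZ\times(0,b])$ is finite. By invariance, so is $M(\ZZ\times(0,T])$ for every $T$.

Lemma~\ref{lem:merge} and~\eqref{eq:count} now show that, for each fixed $\ell$,
\[
\limsup_{|i|\to\infty}\ \sup_{0\le s\le b}EN_s([i,i+\ell])\le1 .
\]
Thus, far from the origin, the sum of $\Phi$ over any fixed number of consecutive sites is at most $(2|a|+3)(1+4b)+o(1)$. This bound does not depend on the number of sites. Hence $\liminf\Phi(i)=0$, both as $i\to+\infty$ and as $i\to-\infty$.

By~\eqref{eq:flux}, $M(\ZZ\times(0,b])=0$, and by invariance $M$ vanishes identically. Lemma~\ref{lem:merge} gives $P(N_s(I)\ge2)=0$ for every finite interval $I$.

\emph{Case $b=0$.} We may assume $a>0$. Let $\rho(s)=a^{-1}\sum_{i=1}^ap_s(i)$. Balance gains and losses on a long interval, and divide by its length. For $s<s'$ this gives
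\[
M\big([1,a]\times(s,s']\big)\le a\,(\rho(s)-\rho(s')).
\]
So $\rho$ is non-increasing and $M([1,a]\times\mathbb R)\le a$. For a fixed multiple $\ell\ge2$ of $a$, Lemma~\ref{lem:merge} then gives $P(N_s([1,\ell])\ge2)\to0$ as $s\to-\infty$. By~\eqref{eq:count}, $\lim_{s\to-\infty}\rho(s)\le1/\ell$. As $\ell$ is arbitrary and $\rho$ is non-increasing, $\rho$ vanishes identically.
\end{proof}

\section{Last collisions: proof of Theorems~\ref{thm:main} and~\ref{thm:ips}}\label{sec:last}
Proposition~\ref{prop:one} is not yet sufficient. One unknown edge may remain near the origin, and the known edges say nothing about the global sign of the spins. Both problems are solved by the randomness left unused at collisions.

Fix the weights, two integers $m<n$ and a finite interval $J$ of faces. Start the spins from a configuration $\sigma$ at time $m-1$, and start $\eta^m$ at time $m$.

Give each update one more independent uniform mark $V$. At a collision of $\eta^m$, let the spins use $V$ instead of $U$. Whether an update of type $\mathsf O$ is a collision is determined by the past, so the law of the spin process is unchanged. The known edges of $\eta^m$ still agree with the edges of the spin configuration.

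Let $\mathcal G$ be generated by the update times, the types and the marks $B,U$ after time $m$. The process $\eta^m$ is $\mathcal G$-measurable. The configuration $\sigma_m$ and the marks $V$ are independent of $\mathcal G$.

\begin{lemma}\label{lem:last}
Let $N$ be the number of unknown edges of $\eta^m_n$ between two faces of $J$. There is a $\mathcal G$-measurable $\xi\in\{\pm1\}^J$, not depending on $\sigma$, such that
\[
P(\sigma_n|_J=\xi\mid\mathcal G)\ge(\delta/e)^{N+1}\qquad\text{for every }\sigma .
\]
\end{lemma}

\begin{proof}
The unknown edges cut $J$ into $N+1$ blocks. In each block, the spins at time $n$ are determined by the leftmost one and the known edges.

From the leftmost face of each block, run a path backwards in time. The path stays on its face until it meets an update of that face.
\begin{itemize}
\item If this update is a collision, the path stops.
\item Otherwise, at least one of the two output edges is known. The path crosses such an edge, the left one if possible, and continues from the neighbouring face.
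\end{itemize}
A path that reaches time $m$ also stops.

At a crossing, the neighbouring spin is not being updated, and its product with the new spin is the known output edge. Hence the spin at the start of a path is a $\mathcal G$-measurable sign times the spin at its end. The latter is read just after the collision, or at time $m$.

We obtain a $\mathcal G$-measurable set of at most $N+1$ end points, such that $\sigma_n|_J$ is a $\mathcal G$-measurable function of the spins at these points. Let $\xi$ be the value of this function when all these spins are $+1$.

Condition on $\mathcal G$, and suppose that $k$ end points lie at time $m$. With probability at least $e^{-k}$, each of their $k$ faces is updated exactly once in $(m-1,m]$. Given this, all $k$ spins become $+1$ with probability at least $\delta^k$.

Now take the other end points in chronological order, breaking ties arbitrarily. Each of them is a collision. Given $\mathcal G$, $\sigma_m$ and the marks $V$ of the preceding updates, the spin there flips with probability $\tilde f\in[\delta,1-\delta]$. It therefore becomes $+1$ with conditional probability at least $\delta$. Multiplying these bounds proves the lemma.
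\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ips}]
Here $P_{s,t}$ refers to the real time of Section~\ref{sec:unknown}. Put $\gamma=(\delta/e)^2$. By Lemma~\ref{lem:last}, for every $\sigma$, the law of $\sigma_n|_J$ dominates the measure $\gamma\,P(\xi\in\cdot\,,\ N\le1)$. This measure does not depend on $\sigma$. So, if $g$ depends only on the spins in $J$,
\[
\osc(P_{m-1,n}\,g)\le\big(1-\gamma P(N\le1)\big)\osc g .
\]

By Proposition~\ref{prop:one} and Fubini's theorem, for almost every realization of the weights, we have $P(N\le1)\to1$ as $m\to-\infty$, for all $n$ and $J$. Fix such a realization.

Markov operators do not increase oscillations, so the limit $\theta_n(g)=\lim_{s\to-\infty}\osc(P_{s,n}g)$ exists. We have shown that
\begin{equation}\label{eq:overlap}
\theta_n(g)\le(1-\gamma)\osc g
\end{equation}
for all $n$ and all local $g$. By uniform approximation, \eqref{eq:overlap} holds for all continuous $g$.

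The constant $\gamma$ does not depend on $g$, so we can conclude as in the zero-two law~\cite{Derriennic}. For an integer $k<n$, the function $P_{k,n}g$ is continuous, and
\[
\theta_n(g)=\theta_k(P_{k,n}g)\le(1-\gamma)\osc(P_{k,n}g).
\]
Letting $k\to-\infty$ gives $\theta_n(g)\le(1-\gamma)\theta_n(g)$, so $\theta_n(g)=0$. Non-integer final times follow from the Markov property. This proves Theorem~\ref{thm:main}.

In the Poisson case, $P_{0,t}=P_{-t,0}$. The supremum of $P_{0,t}g$ decreases, its infimum increases, and their difference tends to $0$. Thus $P_{0,t}g$ converges uniformly to a constant $\nu(g)$. The functional $\nu$ is a probability measure. It is invariant, and every initial law converges to it. This proves Theorem~\ref{thm:ips}.
\end{proof}

\section{A model that remembers: proof of Theorem~\ref{thm:counter}}\label{sec:counter}

\subsection{Circuits and wires}
We return to the lines $t\in\ZZ$. Each vertex receives one of four rules for its face: keep the spin, copy the left neighbour, copy the right neighbour, or take the majority of these three spins. The result is then reversed with probability $\ep$; we call this an \emph{error}. All four rules are symmetric and attractive, and they give weights $f\in\{\ep,1-\ep\}$.

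The \emph{cell} $(y,n)$ holds the spin $\sigma_{2n+1}(2y)$. From now on, positions and times of cells are measured by $y$ and $n$.

A \emph{circuit} is a set of cells joined by non-crossing links. Each of its cells, other than an input, either copies one of $(y-1,n-1)$, $(y,n-1)$, $(y+1,n-1)$, or takes the majority of all three. Every circuit can be realized by the four rules. A diagonal link uses the intermediate odd face, and no odd face is needed twice, because links do not cross. Unused vertices receive the rule ``keep''. Each cell uses at most three vertices, and different cells use different vertices.

Suppose that a circuit has one input and one output. By symmetry, the output is the input times a sign that depends only on the errors. The circuit \emph{fails} if this sign is $-1$. A \emph{plain path} is a sequence of copying cells. If it has $L$ steps, it fails with probability at most $3\ep L$.

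Let $P,Q$ be cells, with $Q$ later than $P$ by a \emph{duration} $L\ge1$. The segment $PQ$ is their \emph{axis}, and its \emph{slope} is the horizontal displacement divided by $L$. We call the pair \emph{admissible} if
\[
|\text{slope}|\le\min\big(1,\ \tfrac12+L^{-1/8}\big).
\]
Put $p=2^{-40}$. A \emph{wire} from $P$ to $Q$ is a circuit with input $P$ and output $Q$ such that:
\begin{enumerate}
\item[(W1)] it fails with probability at most $p$;
\item[(W2)] every other cell lies strictly between $P$ and $Q$ in time, and within horizontal distance $\sqrt L$ of the axis;
\item[(W3)] a cell at time distance $u$ from the nearer of $P,Q$ lies within horizontal distance $1+u/10$ of the axis.
\end{enumerate}
Property (W2) lets long wires run side by side. Property (W3) lets three wires start close to one another.

\begin{proposition}\label{prop:wire}
If $\ep$ is small enough, every admissible pair is joined by a wire.
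\end{proposition}

Fix a large even perfect square $A$, independent of $\ep$, and set
\[
T_j=256^jA,\qquad D_j=20\sqrt{T_j}\qquad(j\ge0).
\]
The inequalities below that require $T_j$ to be large are ensured by the choice of $A$. Since $3^j\le T_j^{1/4}$, we have
\begin{equation}\label{eq:width}
3^{j+1}D_{j+1}\le960\,T_j^{3/4}.
\end{equation}

\subsection{Forks and joins}
\begin{lemma}\label{lem:layer}
Let $T=T_j$ and $D=D_j$. Suppose that all admissible pairs of duration at most $T$ are joined by wires. Let $P_1,\dots,P_k$ be cells at one time, and $Q_1,\dots,Q_{3k}$ cells $T$ units later. Suppose that both families are ordered from left to right with gaps at least $D$. Suppose also that the segments from $P_i$ to $Q_{3i-2},Q_{3i-1},Q_{3i}$ have slopes at most $\frac12+\frac34T^{-1/8}$ in absolute value.

Then each segment can be replaced by a chain of three plain steps and two wires, staying within horizontal distance $D$ of the segment. These chains are strictly ordered from left to right, except at the cells $P_i$. The same holds for the figure reversed in time.
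\end{lemma}

We call the first figure a layer of \emph{forks}. The reversed figure is a layer of \emph{joins}; there the three chains arrive at $P_i$ by its three links, and $P_i$ takes their majority.

\begin{proof}
Put $h=\lceil3\sqrt T\rceil$. From each $P_i$, take three plain steps with each of the slopes $-1,0,1$. Continue with wires of duration $2h$ and slopes $-\frac12,0,\frac12$.

At time $u$ after these wires start, their axes are $3+u/2$ apart, which exceeds $2(1+u/10)$. They are therefore disjoint by (W3). They stay within distance $2h$ of the vertical line through $P_i$. Since $D>4h$, they also avoid the wires issued from the other cells.

The $3k$ end points are at least $h+3$ apart. Join them to the corresponding cells $Q$ by wires of duration $T-2h-3$. The slopes of these wires differ from those of the original segments by $O(T^{-1/2})$, so the pairs are admissible. Their axes are more than $2\sqrt T$ apart at both ends, and hence throughout. They are disjoint by (W2).

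Each chain stays within distance $\max(4h+3,\ 3h+6+\sqrt T)\le D$ of its segment. Finally, admissibility, (W2) and (W3) are symmetric under time reversal, so the same drawing gives the joins.
\end{proof}

Given an axis, we define the \emph{standard tree} along it. Its generation $j$ consists of $3^j$ cells with spacing $D_j$, centred on the axis rounded down to an integer. Generations $j$ and $j+1$ are $T_j$ time units apart. They are connected by Lemma~\ref{lem:layer}, and we call this connection \emph{layer $j$}. This layer stays within distance $3^{j+1}D_{j+1}$ of the axis. The tree can be drawn forwards in time with forks, or backwards with joins.

\subsection{Proof of Proposition~\ref{prop:wire}}
Put $\Lambda_J=16^JT_J$ and $L_0=2\Lambda_{11}$, and assume that $\ep\le p/(100L_0)$. We argue by induction on the duration $L$.

If $L<L_0$, the plain path obtained by rounding the axis down is a wire. Otherwise, choose $J\ge11$ with $2\Lambda_J\le L<2\Lambda_{J+1}=2^{13}\Lambda_J$. All wires used below have duration at most $T_J<L$.

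\emph{The network.} Let $\mathcal N_0$ be a chain of at most $2^{13}$ wires. Let $\mathcal N_i$ consist of a fork, then three branches made of $16$ copies of $\mathcal N_{i-1}$ in series, then a join. Our wire is $\mathcal N_J$, with a plain path of duration $A$ added at each end.

\emph{The drawing.} Take $3^J$ lanes parallel to the rounded axis and centred on it, with spacing $D_J$. A copy of $\mathcal N_i$ occupies $3^i$ consecutive lanes, and has its input and output on the middle one. Its three branches occupy the three thirds of these lanes.

Parallel copies are synchronized. Time is thus cut into $(16^J-1)/15$ layers of forks, as many layers of joins, and $16^J$ slabs of copies of $\mathcal N_0$. Draw the layers by Lemma~\ref{lem:layer} with duration $T_J$, with two exceptions.
\begin{itemize}
\item The first $J$ layers form a ternary tree from the input to the $3^J$ lanes. Draw it as the first $J$ layers of the standard tree, whose generation $J$ lies exactly on the lanes.
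\item Draw the last $J$ layers in the same way, backwards in time.
\end{itemize}

All the layers and the two plain paths together take time at most $\Lambda_J$. Share the remaining time as equally as possible among the $16^J$ slabs. Each slab then has duration between $T_J$ and $2^{13}T_J$. On each lane, fill it with at most $2^{13}$ wires of durations in $[T_J/2,T_J]$. By (W2), these chains are disjoint.

\emph{Slopes and widths.} For $j<J$, call \emph{stage $j$} the layer $j$ of the two standard trees. Call \emph{stage $J$} everything between these trees.

By~\eqref{eq:width}, stage $j$ lies within distance $960T_j^{3/4}$ of the axis. The slopes of the segments in its layers therefore differ from the slope of the axis by at most $1920T_j^{-1/4}\le\frac14T_j^{-1/8}$. Since $L\ge256T_j$, we also have $L^{-1/8}\le\frac12T_j^{-1/8}$. So the slope hypothesis of Lemma~\ref{lem:layer} holds. The wires along the lanes are admissible too, because rounding changes their slopes by at most $2/T_J$.

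Stage $j$ is at time distance at least $T_j/256$ from both $P$ and $Q$, and $960T_j^{3/4}\le T_j/2560$. This gives (W3). Every cell lies within distance
\[
3^JD_J=20\cdot3^J\sqrt{T_J}\le20\,(3/4)^J\sqrt L\le\sqrt L
\]
of the axis. This gives (W2).

\emph{Failure probability.} Each chain of a fork or join fails with probability at most $2p+9\ep$. The three branches of $\mathcal N_i$ fail independently. So, if $q_i$ is the largest failure probability of a copy of $\mathcal N_i$,
\[
q_0\le2^{13}p,\qquad q_i\le3\,(16q_{i-1}+4p+18\ep)^2+3\ep .
\]
If $q_{i-1}\le2^{13}p$, then $q_i\le3\cdot2^{36}p^2+3\ep\le p/2$. Hence $q_J\le p/2$. The two plain paths add at most $6A\ep\le p/2$. This gives (W1) and completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}
Draw the infinite standard tree backwards in time from the cell $(0,0)$, along a vertical axis, using joins. This is possible by Proposition~\ref{prop:wire}, Lemma~\ref{lem:layer} and~\eqref{eq:width}. The resulting circuit defines the weights.

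Start from the all-plus configuration on the line that contains generation $k\ge1$. Let $r_j$ be the largest probability that a cell of generation $j$ holds $-1$. Then $r_k=0$ and
\[
r_j\le3\,(r_{j+1}+2p+9\ep)^2+3\ep ,
\]
so $r_j\le p$ for all $j\le k$.

The root takes the majority of $\sigma_0(-1)$, $\sigma_0(0)$ and $\sigma_0(1)$, which are the outputs of its three branches. Each of these spins is $-1$ with probability at most $r_1+2p+10\ep\le4p$. The dynamics is attractive, and $k$ is arbitrary. The same bound therefore holds when we start from the all-plus configuration on any line $s<0$.

On line $s$, the outputs of the three branches depend on three disjoint sets of faces, ordered from left to right. Choose an edge that separates the middle set from the right set.

With the all-plus boundary condition, $e(1,0)=\sigma_0(0)\sigma_0(1)$ equals $+1$ with probability at least $1-8p$. Now reverse the chosen edge, by flipping all the spins to its right. The output of the middle branch is unchanged, and that of the right branch is reversed. Hence $e(1,0)=-1$ with probability at least $1-8p$. \qed

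\section{Constant weights: proof of Theorem~\ref{thm:const}}\label{sec:const}

\subsection{Reduction to stochastic weights}
Condition~\eqref{eq:variety} says that the matrices
\[
\begin{pmatrix}w_1&w_5\\w_6&w_2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}w_3&w_7\\w_8&w_4\end{pmatrix}
\]
have the same Perron eigenvalue $\lambda$. Choose $q,q'>0$ so that their Perron vectors are $(q',q)$ and $(1,qq')$, respectively.

Give a down arrow on the edge $(i,t)$ the factor $q$ if $i+t$ is even, and $q'$ otherwise. Give up arrows the factor $1$. Multiply each vertex weight by the factors of its outputs, and divide it by $\lambda$ and by the factors of its inputs. The factors cancel on interior edges. The eigenvector equations say exactly that the new weights are stochastic, with
\[
f(+,-)=\frac{w_1}\lambda,\quad f(-,+)=\frac{w_2}\lambda,\quad f(+,+)=1-\frac{w_3}\lambda,\quad f(-,-)=1-\frac{w_4}\lambda .
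\]

\subsection{Decay of entropy}
By~\eqref{eq:ab}, a vertex sends independent inputs with odds $(\alpha,\beta)$ to independent outputs with odds $(\beta,\alpha)$. The dynamics also preserves flip symmetry, so it maps $\nu_t$ to $\nu_{t+1}$. As a law on spins, $\nu_t$ is an Ising chain with bounded alternating couplings.

We use the even/odd factorization of Caputo and Parisi~\cite{CP}. It holds for nearest-neighbour systems with strong spatial mixing, and in particular for such a chain. It gives a constant $C$ such that, in every finite volume and with every boundary condition, the relative entropy of any law with respect to the Gibbs measure satisfies
\begin{equation}\label{eq:CP}
H\le C\,\big(H(\text{even}\mid\text{odd})+H(\text{odd}\mid\text{even})\big).
\end{equation}
The terms on the right are the conditional relative entropies of one sublattice given the other. Letting the volume grow, we see that~\eqref{eq:CP} also holds for laws with a local density with respect to $\nu_t$.

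\begin{proof}[Proof of Theorem~\ref{thm:const}]
Start from a law with a local density with respect to $\nu_0$. The law at time $t$ then has a local density with respect to $\nu_t$. Let $H_t$ be its relative entropy. Let $H_t^+$ be the conditional relative entropy of the sublattice about to be updated, given the other one. Let $H_t^-$ be the same quantity for the sublattice just updated. The chain rule gives
\[
H_t-H_{t+1}=H_t^+-H_{t+1}^- .
\]

Given the spins that are not updated, both the reference law and the transition kernel are products over sites. Each factor of the kernel has entries at least $\ep$. It can thus be realized as follows. With probability $\ep$, draw the spin from the new reference law. Otherwise, apply another kernel that sends the old reference law to the new one.

By convexity and data processing, $H^-_{t+1}$ is at most the average conditional relative entropy of a random subset of the sublattice, containing each site with probability $1-\ep$. Shearer's inequality then gives $H_{t+1}^-\le(1-\ep)H_t^+$. Consequently,
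\[
H_t-H_{t+1}\ge\ep H_t^+\ge\ep H_{t+1}^- .
\]
Combining this with~\eqref{eq:CP}, we get
\[
H_{t+1}\le H_t\le\frac C\ep\,(H_{t-1}-H_{t+1}),\qquad\text{so}\qquad H_{t+1}\le\frac C{C+\ep}\,H_{t-1}.
\]

The law of $\sigma_t|_J$ depends only on the initial spins within distance $t$ of $J$. Take as initial law $\nu_0$ conditioned on the prescribed values of these spins. Then $H_0=O(|J|+t)$, and Pinsker's inequality gives the bound in total variation. The exponential bound on the correlation follows by conditioning on line $0$.

Finally, $e(i,t)$ depends only on the marks and on the edges $e(j,0)$ with $|j-i|\le t$. Under $\nu_0$, it is therefore independent of $e(0,0)$ when $|i|>t$.
\end{proof}

\section{Conclusion}\label{sec:concl}
For uniformly positive stochastic weights, one translation symmetry forces the 8-vertex model to forget its boundary condition. Without any such symmetry, it can remember a single arrow at all distances.

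Two questions remain open. First, our proof of Theorems~\ref{thm:main} and~\ref{thm:ips} gives no useful rate, and we have obtained exponential decay only for constant weights. Second, spin-flip symmetry is essential to our method, since it is what prevents an unknown edge from branching. The positive rates problem for two-state nearest-neighbour systems without this symmetry is not settled here.

\begin{thebibliography}{99}
\bibitem{BMM} A. Bu\v si\'c, J. Mairesse and I. Marcovici. Probabilistic cellular automata, invariant measures, and perfect sampling. \emph{Adv. Appl. Probab.} 45, 2013.
\bibitem{CP} P. Caputo and D. Parisi. Block factorization of the relative entropy via spatial mixing. \emph{Comm. Math. Phys.} 388, 2021.
\bibitem{Casse} J. Casse. Edge correlation function of the 8-vertex model when $a+c=b+d$. arXiv:1607.05030.
\bibitem{CM} J. Casse and I. Marcovici. Probabilistic cellular automata with memory two: invariant laws and multidirectional reversibility. \emph{Ann. H. Lebesgue} 3, 2020.
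\bibitem{Cirelson} B. S. Cirel'son. Reliable storage of information in a system of locally interacting unreliable elements. \emph{Lecture Notes in Math.} 653, 15--30, 1978.
\bibitem{Derriennic} Y. Derriennic. Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires. \emph{Ann. Inst. H. Poincar\'e B} 12, 1976.
\bibitem{FNS} T. Funaki, Y. Nishijima and H. Suda. Stochastic eight-vertex model, its invariant measures and KPZ limit. \emph{J. Stat. Phys.} 184, 2021.
\bibitem{Gacs} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103, 2001.
\bibitem{GM} M. G{\l}uchowski and G. Menz. Ergodicity without monotonicity: patch-positive spin systems. arXiv:2611.17861.
\bibitem{GL} C. Godr\`eche and J.-M. Luck. Single-spin-flip dynamics of the Ising chain. arXiv:1503.01661.
\bibitem{Gray} L. Gray. The positive rates problem for attractive nearest neighbor spin systems on $\ZZ$. \emph{Z. Wahrsch. Verw. Gebiete} 61, 1982.
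\bibitem{KDN} D. Kandel, E. Domany and B. Nienhuis. A six-vertex model as a diffusion problem: derivation of correlation functions. \emph{J. Phys. A} 23, 1990.
\bibitem{Liggett} T. M. Liggett. Attractive nearest neighbor spin systems on the integers. \emph{Ann. Probab.} 6, 629--636, 1978.
\bibitem{MT} I. Marcovici and S. Taati. Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful. arXiv:2605.16904.
\bibitem{vN} J. von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In \emph{Automata Studies}, Princeton University Press, 1956.
\end{thebibliography}

\end{document}
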